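\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{algorithm}
\usepackage{algorithmic}
\newcommand{\solve}{{\textsc{Solve}}}
\newcommand{\atr}{\textsc{Attr}}
\begin{document}

\title{A direct correctness proof for the quasi-polynomial recursive algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A direct proof for the quasi-polynomial recursive algorithm}
\institute{}
\maketitle

\begin{abstract}
Lehtinen, Schewe and Wojtczak showed that a variant of Zielonka's recursive algorithm separates the small dominions of the two players, and thereby solves parity games with $n$ positions and $c$ colours in time $2^{O((\log n)(\log c))}$.
We give a simpler proof, based on a different invariant: from the positions that the algorithm awards to a player, that player can force a play that is winning or visits many distinct positions.
The proof is a single induction. It needs no lemmas about dominions, no universal trees and no determinacy theorem.
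\end{abstract}

\section{Introduction}

Two years after Calude et al.\ solved parity games in quasi-polynomial time~\cite{CJKLS17}, Parys did the same by pruning the recursion of McNaughton and Zielonka~\cite{Par19,McN93,Zie98}.
Lehtinen, Schewe and Wojtczak~\cite{LSW19} then cut the recursion down to three calls.
Up to a small polynomial factor, their algorithm takes time $\binom{c+l}{l}$, where $l$ is about $2\log n$.

Their proof, like its journal version with Parys~\cite{LPSW22}, follows a dominion through the recursion.
Two lemmas describe how dominions survive the removal of attractors, and a third finds a sub-dominion that avoids the top colour.
The main argument takes the union of all small sub-dominions, closes it under attraction, and adds a further sub-dominion. It then shows that the result is a large dominion which the first two calls remove.
Jurdzi\'nski, Morvan and Thejaswini~\cite{JMT22} prove a more general separation theorem, using attractor decompositions and tree embeddings.
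Jurdzi\'nski, Morvan, Ohlmann and Thejaswini~\cite{JMOT20} derive that theorem from a lifting algorithm. They also point out that the quasi-polynomial recursive algorithms do not build strategies, and attribute this to the lack of a strong guarantee on the output of recursive calls.

We show that the calls do guarantee strategies, for a more generous objective: \emph{win, or visit more than $k$ distinct positions}.
This lets us argue as one does for Zielonka's original algorithm, by playing the strategies of the recursive calls in turn.
The three lemmas and the construction of sub-dominions disappear, and the halving is justified by counting the positions on two disjoint parts of one play.
Dominion separation follows at once, for the same algorithm and all values of its parameters.

Our contribution is this invariant and the strategy that maintains it.
The algorithm and the recurrence for its cost come from~\cite{LSW19}, and the idea of halving a precision parameter from~\cite{Par19}.
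Our treatment of attractors and of the top colour is the classical one~\cite{McN93,Zie98}.
Declaring success when a count becomes too large for the game is in the spirit of~\cite{CJKLS17}, where a different quantity is counted.
Recent preprints report polynomial-time algorithms for parity games, obtained by numerical search; see~\cite{Com26} and its references. They do not concern the recursion studied here, and we do not use them.

\section{Preliminaries}

A \emph{parity game} $G$ is a finite directed graph in which each position $v$ has a successor, an owner (Even or Odd), and a colour $\Omega(v)\in[0..c]$.
Self-loops are allowed.
The owner of the current position chooses the next one, and the resulting infinite path is a \emph{play}.
Even wins the play if the largest colour that recurs infinitely often is even, and Odd wins it otherwise.

Strategies may depend on the whole history.
A player can \emph{force} a property from $v$ if they have a strategy under which all plays from $v$ have this property.
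Their \emph{winning region} consists of the positions from which they can force a win.
A set $D$ is a \emph{dominion} of a player if, from each of its positions, that player can force a winning play that stays in $D$.

We identify a game with its set of positions.
For a player $P\in\{E,O\}$, the \emph{attractor} $\atr_P(S,G)$ consists of the positions from which $P$ can force a visit to $S$ in $G$.
It contains $S$ and is computable in time linear in the number of edges.
Its complement $T$ is a \emph{trap} for $P$ in $G$: the positions of $P$ in $T$ have all their successors in $T$, and the opponent's positions in $T$ have at least one. Indeed, a position that violated this would lie in the attractor.
In particular, $T$ is again a parity game.

\begin{definition}
A play is \emph{$k$-good} for a player if that player wins it or it visits more than $k$ distinct positions.
\end{definition}

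Note that a play with a $k$-good suffix is itself $k$-good.

\section{The Algorithm}

Algorithm~\ref{alg} is the algorithm of~\cite{LSW19}, with its intermediate sets renamed.
It takes an even upper bound $h$ on the colours of $G$ and two integers $p_E,p_O\geq 0$.
Exchanging $E$ and $O$ throughout gives $\solve_O(G,h,p_O,p_E)$, which is used for odd $h$.

\begin{algorithm}
\caption{$\solve_E(G,h,p_E,p_O)$}\label{alg}
\begin{algorithmic}[1]
\IF{$G=\emptyset$ or $h=0$ or $p_O=0$}
\RETURN $G$
\ENDIF
\STATE $X_1 := G\setminus\solve_E(G,h,p_E,\lfloor p_O/2\rfloor)$
\STATE $G_1 := G\setminus\atr_O(X_1,G)$
\STATE $N := \{v\in G_1\mid\Omega(v)=h\}$
\STATE $G_2 := G_1\setminus\atr_E(N,G_1)$
\STATE $X_2 := \solve_O(G_2,h-1,p_O,p_E)$
\STATE $G_3 := G_1\setminus\atr_O(X_2,G_1)$
\STATE $X_3 := G_3\setminus\solve_E(G_3,h,p_E,\lfloor p_O/2\rfloor)$
\RETURN $G_3\setminus X_3$
\end{algorithmic}
\end{algorithm}

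We say that a call to $\solve_P$ \emph{awards} the returned set to $P$, and the rest of its input game to the opponent.
Thus $X_1$, $X_2$ and $X_3$ are the sets that the three recursive calls award to Odd.

\section{Correctness}

Throughout this section, $G$ has colours at most $h$, and we run $\solve_E(G,h,p_E,p_O)$ if $h$ is even and $\solve_O(G,h,p_O,p_E)$ if $h$ is odd.

\begin{lemma}\label{lem}
In the game $G$,
\begin{itemize}
\item[i)] from each position awarded to Odd, he can force a play that is $p_E$-good for him;
\item[ii)] from each position awarded to Even, she can force a play that is $p_O$-good for her.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $h+p_E+p_O$. We treat even $h$; for odd $h$, exchange the players.
If the call returns at once, then Odd is awarded nothing, and every play is $p_O$-good for Even, as $h=0$, $p_O=0$ or there are no plays.
Otherwise let $k=\lfloor p_O/2\rfloor$. The induction hypothesis provides strategies for the three recursive calls, in the games $G$, $G_2$ and $G_3$ respectively.

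\smallskip
\emph{i)} Let $U$ be the set of positions from which Odd can force a $p_E$-good play in $G$.
A position is in $U$ as soon as he can force from it a play that is $p_E$-good or visits $U$.
The first call gives $X_1\subseteq U$, and so $G\setminus G_1\subseteq U$.
From $X_2$, his strategy for the second call yields a $p_E$-good play unless Even leaves $G_2$.
As $G_2$ is a trap for her in $G_1$, she then enters $G\setminus G_1$. So $X_2\subseteq U$.
From $G_1\setminus G_3$ he can attract to $X_2$ unless Even leaves $G_1$, so $G\setminus G_3\subseteq U$.
From $X_3$, his strategy for the third call yields a $p_E$-good play unless Even leaves $G_3$, so $X_3\subseteq U$ too.

\smallskip
\emph{ii)} Since $G_1$ is a trap for Odd in $G$, and $G_3$ is a trap for him in $G_1$, he can leave neither set.
From a position in $G_3\setminus X_3$, Even opens with her strategy for the third call, until the play has visited $k+1$ distinct positions. All of these lie in $G_3$.
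If the opening never ends, she wins, because the play is $k$-good.
Otherwise she repeats the following round, which begins and ends in $G_3$. Each strategy in it is started afresh from the current position.
\begin{enumerate}
\item[(a)] One move is made within $G_3$; if it is hers, she picks any such move.
\item[(b)] While the play is in $G_2$, she follows her strategy for the second call. It is available because $G_3$ is disjoint from $X_2$.
\item[(c)] The play is now in $G_1\setminus G_2=\atr_E(N,G_1)$, and she forces a visit to $N$.
\item[(d)] While the play is outside $G_3$, she follows her strategy for the first call. It is available because $N\subseteq G_1$ is disjoint from $X_1$.
\end{enumerate}
Steps (b)--(d) may take no moves.

If there are infinitely many rounds, then $h$ occurs infinitely often and Even wins.
If not, some step (b) or (d) lasts forever.
In case (b), the play has a $p_O$-good suffix.
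In case (d), it has a $k$-good suffix outside $G_3$.
Then either Even wins, or the play visits $k+1$ positions outside $G_3$ in addition to the $k+1$ inside $G_3$ from the opening, and $2k+2>p_O$.
\qed
\end{proof}

The correctness statement of~\cite[Lemma~4]{LSW19} is an immediate consequence.

\begin{theorem}\label{thm}
Every dominion of Even of size at most $p_E$ is awarded to Even, and every dominion of Odd of size at most $p_O$ is awarded to Odd.
For $p_E=p_O=|G|$, each player is awarded exactly their winning region.
\end{theorem}

\begin{proof}
From a position in a dominion of hers of size at most $p_E$, Even can force a play that is not $p_E$-good for Odd. By Lemma~\ref{lem}, this position is not awarded to him.
Odd's dominions are symmetric.
Finally, a $|G|$-good play is a winning play, so for $p_E=p_O=|G|$ each player wins from all positions awarded to them.
\qed
\end{proof}

\section{Analysis}

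Consider a run that starts with $p_E,p_O\geq1$.
Define the \emph{level} of a call as
\[
l=\lfloor\log p_E\rfloor+\lfloor\log p_O\rfloor+1,
\]
where logarithms are binary and $\lfloor\log 0\rfloor$ stands for $-1$.
The first and third recursive calls lower $l$ by one, and the second lowers $h$ by one.
A call whose parameter has just been halved to $0$ returns at once. In particular, so does every call of level $0$.

Let $f(h,l)$ be the largest number of leaves in the call tree of a call with colour bound $h$ and level $l$.
If $h=0$ or $l=0$, then $f(h,l)=1\leq 2^l\binom{h+l}{l}$. Otherwise, by induction and Pascal's rule,
\begin{equation}\label{eq}
\begin{split}
f(h,l)&\leq 2f(h,l-1)+f(h-1,l)\\
&\leq 2^l\binom{h+l-1}{l-1}+2^l\binom{h+l-1}{l}=2^l\binom{h+l}{l}.
\end{split}
\end{equation}
Each inner node has three children, so there are fewer than $\frac32 f(h,l)$ calls. Each does a linear amount of work of its own.

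A game with $n$ positions, $m$ edges and colours in $[0..c]$ is therefore solved in time
\[
O\left(m\,2^l\binom{c+l}{l}\right),\qquad\text{where } l=2\lfloor\log n\rfloor+1 .
\]
As $\binom{c+l}{l}\leq(c+1)^l$, this is $2^{O((\log n)(\log c))}$ for $n,c\geq2$.
As $\binom{c+l}{l}\leq 2^{c+l}$, it is also $O(2^cn^4m)$. The latter bound gives fixed-parameter tractability in $c$, and polynomial time for $c=O(\log n)$.

\begin{remark}
In~\cite{LSW19}, the bound~\eqref{eq} is stated for the number of calls, and without the $+1$ in the level.
That needs a small correction, since for $p_E=p_O=1$ it would allow only one call.
We can remove the $+1$ by stopping one step earlier. When $p_O=1$, let $\solve_E$ award Odd just those $v$ for which $\{v\}$ is a dominion of his, and dually for $\solve_O$.
This takes linear time.
Odd wins from these positions. At any other position, the colour is even or Even can force the next position to be different, so she can force a $1$-good play.
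Hence Lemma~\ref{lem} and Theorem~\ref{thm} remain true, and~\eqref{eq} holds with $l=\lfloor\log p_E\rfloor+\lfloor\log p_O\rfloor$.
On games without self-loops, this is the stopping rule of~\cite{LPSW22}.
\end{remark}

\section{Conclusion}

The three-call recursion can be proved correct by composing strategies, once a play that visits many positions is accepted in place of a win.
The argument proves determinacy of finite parity games along the way.
It also gives more than dominion separation: Even is awarded every position from which she can force a win while visiting at most $p_E$ positions on each play, even if these plays together cover the whole game. The same holds for Odd with $p_O$.

The strategies we construct use memory, and the proof does not show how to read positional strategies off a run of the algorithm.

\begin{thebibliography}{JMOT20}

\bibitem[CJK+17]{CJKLS17}
Cristian~S. Calude, Sanjay Jain, Bakhadyr Khoussainov, Wei Li, and Frank Stephan.
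\newblock Deciding parity games in quasipolynomial time.
\newblock In {\em STOC 2017}, pages 252--263. ACM, 2017.

\bibitem[Com26]{Com26}
Carlo Comin.
\newblock Explicit strongly polynomial bounds for mean-payoff and parity games.
\newblock arXiv:2612.09645, 2026.

\bibitem[JMOT20]{JMOT20}
Marcin Jurdzi\'nski, R\'emi Morvan, Pierre Ohlmann, and K.~S. Thejaswini.
\newblock A symmetric attractor-decomposition lifting algorithm for parity games.
\newblock arXiv:2010.08288, 2020.

\bibitem[JMT22]{JMT22}
Marcin Jurdzi\'nski, R\'emi Morvan, and K.~S. Thejaswini.
\newblock Universal algorithms for parity games and nested fixpoints.
\newblock In LNCS 13660. Springer, 2022. Full version: arXiv:2001.04333.

\bibitem[LPSW22]{LPSW22}
Karoliina Lehtinen, Pawe{\l} Parys, Sven Schewe, and Dominik Wojtczak.
\newblock A recursive approach to solving parity games in quasipolynomial time.
\newblock {\em Logical Methods in Computer Science}, 18(1):8:1--8:18, 2022.

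\bibitem[LSW19]{LSW19}
Karoliina Lehtinen, Sven Schewe, and Dominik Wojtczak.
\newblock Improving the complexity of Parys' recursive algorithm.
\newblock arXiv:1904.11810, 2019.

\bibitem[McN93]{McN93}
Robert McNaughton.
\newblock Infinite games played on finite graphs.
\newblock {\em Annals of Pure and Applied Logic}, 65(2):149--184, 1993.

\bibitem[Par19]{Par19}
Pawe{\l} Parys.
\newblock Parity games: Zielonka's algorithm in quasi-polynomial time.
\newblock In {\em MFCS 2019}, LIPIcs, article 10, 2019. arXiv:1904.12446.

\bibitem[Zie98]{Zie98}
Wies{\l}aw Zielonka.
\newblock Infinite games on finitely coloured graphs with applications to automata on infinite trees.
\newblock {\em Theoretical Computer Science}, 200(1--2):135--183, 1998.

\end{thebibliography}

\end{document}
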